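\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Oval}{\mathcal{O}}
\newcommand{\Mval}{\mathfrak{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ginf}{\Gamma_{\mathrm{inf}}}
\newcommand{\Gfin}{\Gamma_{\mathrm{fin}}}
\newcommand{\Ofin}{\Oval_{\mathrm{fin}}}
\newcommand{\tow}{\rightsquigarrow}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\Decl\-areMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lema}{Lemma}[subsection]
\newtheorem{prop}[lema]{Proposition}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{sit}[lema]{Situation}
\newtheorem{defi}[lema]{Definition}

\title[Composition series for groups interpretable in ACVF]{Composition series for groups interpretable in algebraically closed valued fields}
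\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group interpretable in an algebraically closed valued field has a finite definable subnormal series in which every factor is a subquotient of an algebraic group or is internal to the value group. The dimension, the characteristic and the residue characteristic are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{AH} the commutative one-dimensional groups definable in an algebraically closed valued field $K$ are listed, up to finite index and finite kernel, in residue characteristic other than $2$ and $3$. Every group in the list is assembled from subgroups of algebraic groups and from groups internal to the value group $\Gamma$. The question behind this classification is whether these two sources account for all the groups of the theory ACVF. Hrushovski and Rideau-Kikuchi ask in the introduction of \cite{HR} whether every interpretable group is a tower of groups coming from algebraic groups. Here we prove the following.

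\begin{teo}
Let $K$ be an algebraically closed non-trivially valued field, of any characteristic and residue characteristic, and let $G$ be a group interpretable in $K$. Then there are interpretable subgroups
\[G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_r=1\]
such that each $G_i/G_{i+1}$ is either internal to $\Gamma$, or definably isomorphic to $U/N$, where $N\trianglelefteq U$ are definable subgroups of an algebraic group over $K$.
\end{teo}

This is the structure asked for in \cite{HR}, with three differences. We allow quotients of definable subgroups of algebraic groups, so as to include groups like $\GL_n(\Oval/a\Oval)$. We allow factors internal to $\Gamma$. Finally our series is subnormal: we do not prove that the $G_i$ can be taken normal in $G$.

The closest earlier results are the following. For groups in the field sort, the comparison with an algebraic group goes back to \cite{HP}, and the version used in \cite{AH} is that of \cite{MOS}. These results concern a subgroup only, and they say nothing about groups of dimension $0$, such as $K/\Oval$ or $\GL_n(\Oval/a\Oval)$. In \cite{HR} it is shown that an interpretable abelian group is an extension of a $\Gamma$-internal group by a directed union of stably dominated groups. It is also shown there that a connected stably dominated group maps to an algebraic group with boundedly imaginary kernel, but this kernel can be the whole group. In residue characteristic $0$, Halevi, Hasson and Peterzil describe infinitesimal subgroups of interpretable groups \cite{HHP1} and prove that definably semisimple groups are essentially linear \cite{HHP2}. Gismatullin, Halupczok and Macpherson \cite{GHM} classify the definably simple groups in the field sort; in positive characteristic they assume the group to be linear.

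There are two main difficulties. The first is that definable maps need not be generically differentiable when the residue characteristic is $p>0$. Even in mixed characteristic, Frobenius acts on $\Oval/p\Oval$. The second is that the evident abelian layers of a group such as $\GL_n(\Oval/a\Oval)$ are infinite in number, so a finite series requires one to recover an algebraic group from data of dimension $0$.

The strategy is as follows. We first prove an analogue of Zilber's indecomposability theorem for stably dominated types in groups of dimension $0$ (Proposition \ref{indec}). Together with an adjoint representation, available in every characteristic, it reduces the problem to a directed union $H$ of stably dominated groups. A stably dominated group has a filtration indexed by $\Gamma$, similar to the ramification filtration of a Galois group. The part of this filtration between $s$ and $(1+1/N)s$ is a subquotient of a vector group. So one advances through $\Gamma$ geometrically, and can only be stopped at the edge of a convex subgroup. At such an edge the group configuration theorem gives an algebraic group over the residue field of a coarsened valuation. Lifting this group to $K$ carries us past the edge. It remains to descend these layers from a very large stably dominated subgroup of $H$ to $H$ itself.

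\subsection{Overview of the paper}
Section \ref{prelimsec} collects the preliminaries. Section \ref{indecsec} contains the indecomposability theorem. In Section \ref{limitsec} we construct the adjoint representation and analyse the groups for which its image is finite. Section \ref{filtsec} describes the layers of a stably dominated group. The descent and the proof of the Main Theorem are in Section \ref{mainsec}.

\section{Preliminaries}\label{prelimsec}

\subsection{Notation}
The Main Theorem is invariant under elementary equivalence over the parameters of $G$, so we take $K$ to be a saturated monster model. From now on definable means interpretable with parameters, and a model is a small elementary submodel of $K$.

We write $v$, $\Oval$, $\Mval$, $k$ for the valuation, its ring, its maximal ideal and the residue field, and we put $B_\gamma=\{x\mid v(x)\geq\gamma\}$, with $B_\infty=0$. For a tuple, $v$ is the minimum over the coordinates. The sets $\Gamma(A)$ and $k(A)$ are the traces of $\dcl(A)$. If $\Lambda$ is a lattice, $\gamma\Lambda$ means $B_\gamma\Lambda$.

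If $w$ is a coarsening of $v$, we write $\Oval_w$, $\Mval_w$, $K_w$ and $\res_w$ for the associated objects. In $(K,v,w)$ the field $K_w$ is stably embedded, and its induced structure is that of the valued field $(K_w,v)$.

Let $T_n$ be the set of pairs $(\Lambda,u)$, with $\Lambda$ a lattice in $K^n$ and $u\in\Lambda/\Mval\Lambda$. By \cite{HHM1}, every set definable over a model embeds over that model in some $K^m\times T_n$. There is a natural surjection $\GL_n(K)\times k^n\to T_n$, given by a basis of $\Lambda$ and the coordinates of $u$.

\subsection{Dimension}
A definable function $T_n\to K$ has finite image, because its pullback to $\GL_n(K)\times\Oval^n$ is locally constant. Hence parameters from $T_n$ do not enlarge $\acl(A)\cap K$. We let $\dim(a/A)$ be the transcendence degree of $\acl(Aa)\cap K$ over $\acl(A)\cap K$, and $\dim X$ the maximum of $\dim(a/A)$ on an $A$-definable set $X$. This dimension is additive. Balls of finite radius have dimension $0$ as imaginaries, and a set of dimension $0$ embeds in some $T_n$.

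\begin{lema}\label{generic}
Let $W$ be an $A$-definable algebraic set, let $x\in W$ satisfy $\dim(x/A)=\dim W$, and let $f:W\to K^m\times T_n$ be $A$-definable.
\begin{enumerate}
\item The point $x$ is interior to every $A$-definable subset of $W$ containing it.
\item The $T_n$-coordinate of $f$ is constant near $x$, and the others are continuous at $x$.
\item If $W=K^d$, a coordinate of $f$ whose value at $x$ is separably algebraic over $(\acl(A)\cap K)(x)$ is differentiable at $x$.
\item If $X$ has dimension $d$ and $y:X\to K^d$ is definable with image of dimension $d$, then $y$ maps some definable subset of $X$ bijectively onto a non-empty open set.
\end{enumerate}
\end{lema}
\begin{proof}
By quantifier elimination the non-interior points of a definable subset of $W$ form a set of smaller dimension. This gives (1). For (2), apply (1) to the preimage of the $T_n$-coordinate of $f(x)$ and to preimages of balls. Item (3) follows by implicit differentiation. For (4), take $a\in X$ with $y(a)$ of dimension $d$. Add to the base its $T_n$-coordinate and a polydisc isolating its field coordinates from their conjugates over $y(a)$. Then $a$ is definable from $y(a)$, and (1) applies.
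\end{proof}

\begin{lema}\label{slopes}
Let $\Psi(u,z)$ be a definable function into $\Gamma$. There is $s_0$ such that, for every $u$ and every model $M$ over which $\Psi$ is defined, $\{\Psi(u,z)\mid z\in M\}$ meets at most $s_0$ cosets of $\Gamma(M)$.
\end{lema}
\begin{proof}
We may assume $u$ and $z$ are in the field sort. Then $\Psi$ is piecewise a rational multiple of $v(f/g)$ with $f,g$ polynomials. For $z\in M$ the elements $f(u,z)$ and $g(u,z)$ lie in an $M$-vector space of bounded dimension. Elements whose values are in distinct cosets of $\Gamma(M)$ are linearly independent over $M$.
\end{proof}

\subsection{Stably dominated types}\label{stdomsec}
Types denoted by a letter are global and definable. A realization of $q|A$ is called generic over $A$. We use the following facts, for which we refer to \cite{HHM1,HHM2}, \cite[Chapters 2 and 5]{HL} and \cite[\S2]{HR}. Here $M$ is a model.
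\begin{enumerate}
\item[(a)] A definable type is stably dominated if and only if every definable function into $\Gamma$ is constant on it. These types are closed under products and definable images, and they commute with all definable types. On a Morley sequence of such a type, each instance of a given formula has its generic truth value with boundedly many exceptions.
\item[(b)] If $q$ is $M$-definable, $x\models q|M$ and $c\in\acl(Mx)$, then $\tp(x,c/M)$ extends to an $M$-definable type. The pair $(x,c)$ realizes it over any $B\supset M$ over which $x$ is generic.
\item[(c)] Let $q$ be $M$-definable and stably dominated, and let $x\models q|M$. Then $x$ lies in a model with the same value group as $M$. It is generic over $B\supset M$ if and only if $k(Mx)$ and $k(B)$ are algebraically independent over $k(M)$.
\item[(d)] If $M$ is maximally complete, then $\tp(a/M\Gamma(Ma))$ is stably dominated for every $a$. For $\gamma\in\Gamma^l$ one has $\acl(M\gamma)=\dcl(M\gamma)$.
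\item[(e)] An $M$-definable valuation $K^n\setminus 0\to\Gamma$ on the vector space $K^n$ has an orthonormal basis in $M^n$.
\end{enumerate}

For stably dominated types on a definable group, $p*q$ is the type of the product of independent realizations, and $p^j$ is the $j$-fold product. The left stabilizer $\Stab(q)$ is an intersection of definable groups. A \emph{connected stably dominated group} is a group $S=\Stab(e)$, where $e$ is stably dominated and concentrates on $S$. The type $e$, called the generic of $S$, is unique, symmetric and invariant on both sides. If $e$ is $M$-definable and $x\models e|M$, we let $\rk S$ be the transcendence degree of $k(Mx)$ over $k(M)$. In $K^m\times T_n$ this is at most $m+n^2+n$.

\begin{lema}\label{theta}
Let $S$ be a connected stably dominated group with $M$-definable generic $e$. There is a relatively $M$-definable homomorphism $\theta$ from $S$ onto a connected algebraic group over $k$ of dimension $\rk S$. For any such $\theta$, if $h\in S$ and $\theta(h)$ is generic over $M$, then $h\models e|M$.
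\end{lema}
\begin{proof}
By \cite[\S4]{HR}, $e$ is dominated via a homomorphism to a pro-definable stable group. Take for $\theta$ a definable level of maximal dimension. Now let $h$ be given and take $g\models e|Mh$. Then $gh\models e|M$, and $\theta(g)$, $\theta(gh)$ are independent. The fields $k(Mg)$ and $k(M,gh)$ are algebraic over these elements. So $gh\models e|Mg$ by (c), and therefore $h\models e|Mg$.
\end{proof}

\subsection{Abhyankar types}
An $M$-definable stably dominated type is \emph{Abhyankar} if over $M$ it is realized in $\acl(My)$, for some $y$ generic in $\Oval^d$. These types are closed under products and images.

Let $P\in\Oval[Y_1,\dots,Y_d,Z]$ be monic in $Z$, with irreducible reduction which is separable in $Z$. Let $r_P$ say that $P(y,z)=0$ and that $y$ is generic in $\Oval^d$. This is a complete Abhyankar type, uniformly definable in $P$: the value of a polynomial reduced modulo $P$ is the least value of its coefficients.

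\begin{lema}\label{abh}
\begin{enumerate}
\item Every $M$-definable Abhyankar type is $f_*r_P$, with $f$ and $P$ defined over $M$.
\item Let $\theta:X\to k^m$ be $M$-definable, and suppose its image contains the generic point of an irreducible variety $W$ over $k(M)$. Then some $M$-definable Abhyankar type on $X$ is mapped to the generic type of $W$.
\item Given a stably dominated type and finitely many formulas $\varphi(x,y)$, there is an Abhyankar type with the same $\varphi$-types.
\item The equality $f_*r_P=f'_*r_{P'}$ is a definable condition on the parameters.
\end{enumerate}
\end{lema}
\begin{proof}
(1) A realization is definable over a finite extension $F$ of a Gauss extension of $M$. Let $y\in F^d$ lift a separating transcendence basis of the residue field. Let $P$ lift the minimal polynomial of a primitive element which is integral over $k(M)[\res y]$, and let $z\in F^h$ be the corresponding root. The field $M(y)$ is defectless by \cite[Theorem 1.1]{Ku}, so $F^h=M(y,z)^h$.

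(2) Lift a transcendence basis of the function field of $W$ to $y\in\Oval^d$. Then $M(y)^{\alg}$ is a model, so it contains a point of $X$ over the generic point of $W$.

(3) By (c) and compactness there are a set $X$ in the type $q$ and a map $\theta:X\to k^m$ such that $\varphi(x,b)$ has its $q$-generic truth value whenever $x\in X$ and $\theta(x)\models\theta_*q|Mb$. Apply (2).

(4) Consider the constructible set of pairs $(\res y,\res y')$ with $y,y'$ integral, $P(y,z)=P'(y',z')=0$ and $f(y,z)=f'(y',z')$ for some $z,z'$. The two types are equal if and only if some irreducible component of this set is dominant over both factors.
\end{proof}

An \emph{Abhyankar group} is a connected stably dominated group with Abhyankar generic. By (1) and (4), every Abhyankar subgroup of a definable group $G$ is definable, and belongs to a definable family of Abhyankar subgroups defined over the same parameters as $G$.

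\subsection{Algebraic groups}
We use the group configuration theorem in the following form; see \cite[Chapter 5]{Pi} and \cite[\S3]{HP}. Let $C$ be algebraically closed. Suppose given six algebraically closed extensions of $C$, of the same finite transcendence degree, placed at the points of a complete quadrilateral. Suppose that on each line any one is algebraic over the other two, and that any three non-collinear ones are independent. Then there is a connected algebraic group over $C$ with independent generics $a,b$ such that the fields on a given line are the algebraic closures of $C(a)$, $C(b)$ and $C(ab)$. (The auxiliary parameters in the usual statement are independent from the configuration, so they can be specialized to $C$.)

\begin{lema}\label{lift}
Let $(F,w)$ be an algebraically closed valued field, and $\bG_1$ a connected algebraic group over its residue field. Then $\bG_1$ has a homomorphism with finite kernel to the special fibre of a smooth separated group scheme over $\Oval_w$.
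\end{lema}
\begin{proof}
In equal characteristic $\Oval_w$ contains a copy of the residue field, and we change base.

Otherwise the residue characteristic is $p>0$. Then $\bG_1$ has a central semi-abelian subgroup $A$ with affine quotient \cite{Br}. Let $A'$ be the quotient of $\bG_1$ by the unipotent radical and the derived group of its connected affine part. This is semi-abelian, and $A\to A'$ has finite kernel. Hence $\bG_1$ maps with finite kernel to some $\GL_m\times A'$. After an isogeny, the abelian part of $A'$ is principally polarized. It lifts to $\Oval_w$, since this ring is henselian and the moduli scheme with level structure prime to $p$ is smooth \cite{FC}. The extension by a torus is classified by points of the dual abelian variety, and these lift too.
\end{proof}

\subsection{Towers}
\begin{defi}
An \emph{algebraic subquotient} is a group definably isomorphic to $U/N$, with $N\trianglelefteq U$ definable subgroups of an algebraic group over $K$. For definable subgroups $A,B$ of a definable group, we write $A\tow B$ if there is a finite definable subnormal series from $A$ to a subgroup of $B$ whose factors are algebraic subquotients or $\Gamma$-internal.
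\end{defi}

Both kinds of factors are closed under definable subgroups. So $A\tow B$ implies $A_1\tow A_1\cap B$ for every definable $A_1\leq A$. It follows that $\tow$ is transitive, and that $A\tow B$ and $A\tow C$ imply $A\tow B\cap C$. If $A\cap B$ has finite index in $A$, then $A\tow B$.

If $A$ is $M$-definable and contained in $\acl(M\cup k)$, then $A\tow1$. Indeed $A$ is stable, hence $k$-internal \cite[\S2.6]{HHM1}, hence an algebraic group over $k$. By Lemma \ref{lift} its identity component maps with finite kernel to a group $\cG(k)$, which is a quotient of $\cG(\Oval)$.

\section{Indecomposability in dimension zero}\label{indecsec}

\subsection{Lattices attached to a type}
We adapt to $T_n$ the coding of stably dominated types by lattices from \cite{HL}. Let $q$ be a stably dominated type on $T_n$. Choose a generic basis $B$ of the lattice of a generic realization of $q$, and let $t\in k^n$ be the coordinates of its vector. The type of $(B,t)$ is stably dominated, and $B$ is Zariski generic.

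Fix $N$, and let $D$ be the dimension of the space of polynomials of degree at most $N$ in $B$. Let $J(q)$ be the set of such $f$ with $v(f(B))\geq0$. It is a lattice by (e). Let
\[R(q)\subset (J(q)/\Mval J(q))\otimes k[t]_{\leq N}\]
be the space of relations $\sum_\alpha\res(f_\alpha(B))t^\alpha=0$. We identify a point of $T_n$ with its realized type.

\begin{lema}\label{lattices}
\begin{enumerate}
\item Given a formula $\psi$, for $N$ large the $\psi$-type of $q$ is determined by $J(q)$ and $R(q)$.
\item If $q$ is definable over a model $M$ and $q'$ extends $q|M$, then $J(q)\subset J(q')$. If these are equal, then $R(q)\subset R(q')$.
\item If $x_1,\dots,x_D$ are independent realizations of $q$, then $J(q)=\bigcap_m J(x_m)$.
\end{enumerate}
\end{lema}
\begin{proof}
(1) By quantifier elimination, an instance of $\psi$ is a boolean combination of conditions $v(f(B))\leq v(f'(B))$ and $\sum_\alpha\res(f_\alpha(B)/f'(B))t^\alpha=0$, with bounded degrees. The first kind is decided by $J(q)$. In the second we may replace $f'(B)$ by a constant with the same valuation.

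(2) Both $J(q)$ and $R(q)$ have bases over $M$.

(3) Let $f_1,\dots,f_D$ be a basis of $J(q)$, and let $B_m$ be generic bases for the $x_m$. The residues of the $f_l(B)$ are linearly independent, so $(f_l(B_m))\in\GL_D(\Oval)$.
\end{proof}

\subsection{Boundedness of powers}
\begin{lema}\label{scalar}
Let $\gamma\geq0$. Consider a definable family of functions $f:Y\to\Oval/B_\delta$, where $Y\subset\Oval^m$ is a union of cosets of $B_\gamma^m$ and $f$ is constant on each coset. The set $Y$ and $\delta>0$ may vary in the family. There is $N_0$ such that $\res\circ f$ has finite image whenever $\delta>N_0\gamma$.
\end{lema}
\begin{proof}
If $f$ is defined over a model $M$, then each $f(y)$ has a representative in $M(y)^{\alg}$. By compactness there is a non-zero polynomial $Q(Y,T)$, of degree at most some $N_0$ independent of $f$, such that each $f(y)$ has a representative $\beta$ with $Q(y,\beta)=0$. Scale $Q$ to be integral with non-zero reduction.

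For such $y,\beta$ and every $z\in B_\gamma^m$ we have $v(Q(y+z,\beta))\geq\delta$. As $k$ is infinite, the coefficients of $Q(y+Z,\beta)$ have valuation at least $\delta-N_0\gamma>0$. So the reduction of $Q(Y,\beta)$ is the zero polynomial, and this leaves finitely many possibilities for $\res\beta$.
\end{proof}

\begin{lema}\label{bounded}
Let $G\subset T_n$ be a group and $p$ a stably dominated type on $G$, both definable over a model $M$. There is $C\in\Gamma(M)$ with the following property. For every $j$ there is a lattice $\Lambda^+$ over $M$ such that the lattice $\Lambda$ of any $b\models p^j|M$ satisfies $C\Lambda^+\subset\Lambda\subset\Lambda^+$.
\end{lema}
\begin{proof}
The lattice of a realization of $p|M$ lies between $c\Oval^n$ and $(-c)\Oval^n$, for some $c>0$ in $\Gamma(M)$. After scaling, the elements of $G$ with this property are parametrized by a subset of $\Oval^{n^2+n}$, by a map which is constant on cosets of $B_\gamma^{n^2+n}$, where $\gamma=3c$.

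Let $b=a_1\cdots a_j$, with the $a_i$ independent realizations of $p$. Apply (e) to the valuation $\ell\mapsto\min v(\ell(\Lambda))$ on linear forms. We get coordinates over $M$ in which $\Lambda\subset\Lambda^+=\Oval^n$ and the image of $\Lambda$ in $k^n$ lies in no hyperplane defined over $k(M)$. Let $0=\lambda_1\leq\dots\leq\lambda_n$ be the elementary divisors of $\Lambda$, which lie in $\Gamma(M)$.

Suppose $\delta=\lambda_{r+1}-\lambda_r>0$. Modulo $B_\delta$, the module $-(\lambda_1+\dots+\lambda_r)\bigwedge^r\Lambda$ is spanned by one primitive decomposable vector. Its reduction is an $r$-plane of $k^n$ containing the image of $\Lambda$, so this plane is not defined over $k(M)$. Therefore some ratio of Pl\"ucker coordinates $f(b)\in\Oval/B_\delta$ has a residue $\kappa\notin k(M)$. The function $f$ belongs to a definable family independent of $j$.

Take $i$ minimal with $\kappa\in\acl(Ma_1\dots a_i)$. The later $a_l$ realize an $M$-definable type over $Ma_1\dots a_i$, so $\kappa$ is not algebraic over $M$ and the $a_l$ with $l\neq i$. Write $b=xa_ix'$. Then the function $a\mapsto\res f(xax')$ has infinite image. These functions form one definable family, so Lemma \ref{scalar} gives $\delta\leq N_0\gamma$, with $N_0$ independent of $j$. Take $C=nN_0\gamma$.
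\end{proof}

\subsection{Stabilization of powers}
Given a formula $\varphi(x,y)$, write $q\sim q'$ if the types $q,q'$ on $G$ agree on all formulas $\varphi(gxh,y)$. This relation is preserved by translations, and by products with a stably dominated type.

\begin{lema}\label{eventual}
In the situation of Lemma \ref{bounded}, assume that $\Gamma(M)$ is archimedean. Then for all large $j$ and all $a\models p|M$ we have $a\cdot p^j\sim p^{j+1}$.
\end{lema}
\begin{proof}
It is enough to find one such $j$, since we can multiply on the right by $p$. Choose $N$ as in Lemma \ref{lattices}(1) for the formula $\varphi(gxh,y)$. For $g\models p^i|M$, let $V(i,j)\in\Gamma(M)$ be the valuation of the determinant of a basis of $J(g\cdot p^j)$. Let $W(i,j)=\dim R(g\cdot p^j)$, and let $W_0$ be a bound for these dimensions.

If $a$ is generic over a model containing $Mg$, then $ga\cdot p^j$ extends the restriction of $g\cdot p^{j+1}$ to this model. So $V(i+1,j)\leq V(i,j+1)$ by Lemma \ref{lattices}(2), and in case of equality $W(i+1,j)\geq W(i,j+1)$. If both are equalities, then $a\cdot p^j\sim p^{j+1}$. So we look for $(i,j)$ where both are equalities.

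Use the coordinates of Lemma \ref{bounded} for $p^m$, and let $J_0$ be the lattice of integral polynomials. For $b\models p^m|M$ we have $J_0\subset J(p^m)\subset J(b)\subset(-NC)J_0$. Hence
\begin{equation}\label{variation}
V(0,m)-V(m,0)\leq DNC\quad\text{for all }m.
\end{equation}

For $u=(g,b_1,\dots,b_D)$ and $z=(g',b_1',\dots,b_D')$, let $\Psi(u,z)$ be the valuation of the determinant of $\bigcap_mJ(gg'b_m'b_m)$. Let $s_0$ be given by Lemma \ref{slopes}, and put $s=s_0(W_0+1)$. For $0\leq l\leq s$ choose $z_l\models p^l\otimes(p^{s-l})^{\otimes D}$, all inside a model $M'$ with $\Gamma(M')=\Gamma(M)$. Let $u_{ij}$ realize $p^i\otimes(p^j)^{\otimes D}$ over $M'$. By Lemma \ref{lattices}(3),
\[\Psi(u_{ij},z_l)=V(i+l,j+s-l).\]

By \eqref{variation}, for every $m\geq1$ there is $(i,j)$ with $V(i,j+s)-V(i+s,j)\leq DNC/m$. Let $u$ realize a limit of the corresponding types $\tp(u_{ij}/M')$. As $\Gamma(M)$ is archimedean, two of the values $\Psi(u,z_l)$ which are congruent modulo $\Gamma(M)$ are equal. So there are at most $s_0$ distinct values, and the same then holds for some $u_{ij}$. By monotonicity, $V(i+l,j+s-l)$ is constant for $W_0+2$ consecutive values of $l$. On these $W$ is monotone, so it agrees at two consecutive ones.
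\end{proof}

\begin{prop}\label{indec}
Let $G\subset T_n$ be a definable group, $p$ a stably dominated type on $G$, and $q=p^{-1}*p$. Let $d=n^2+n$. Then $a\cdot q^d=q^d$ for $a$ a generic realization of $q$.
\end{prop}
\begin{proof}
Assume first that $G$ and $p$ are definable over a model $M$ with archimedean value group. Fix $\varphi$ and apply Lemma \ref{eventual} to $q$. If $c,c',c''$ are independent realizations of $p$, then $c^{-1}c'\cdot q^j\sim c^{-1}c''\cdot q^j$ for large $j$. So $a\cdot q^j\sim q^j$ for all $a\models q|M$, and $q^{j+1}\sim q^j$.

Thus for each formula the sequence $q^j$ is eventually constant. Its limit $e$ is $M$-definable, and it is stably dominated by (a). The group $S=\Stab(e)$ is type-definable over $M$ and contains the realizations of $q|M$. So all $q^j$, and also $e$, concentrate on $S$.

Let $\theta$ be as in Lemma \ref{theta}, and let $W_j$ be the irreducible variety with generic type $\theta_*q^j$. Suppose $\dim W_{j+1}=\dim W_j$. Then $W_{j+1}$ is a translate of $W_j$, and inductively so is every later $W_i$. Since $q^i$ converges to $e$, this forces $W_j=\theta(S)$. As $\dim\theta(S)\leq d$, we get $W_d=\theta(S)$. Lemma \ref{theta} now gives $q^d=e$, which proves the claim in this case.

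The conclusion says that two definable images of $p^{\otimes(2d+2)}$ agree on each formula $\chi$. Suppose $p=f_*r_P$. For fixed $\chi$ this is a first order condition on the parameters of $G$, $f$ and $P$. Every completion of ACVF has a model with archimedean value group, so the proposition holds for all Abhyankar types.

For general $p$ and fixed $\chi$, the condition depends only on finitely many $\varphi$-types of $p$, as one sees by applying the definition scheme of $p$ one variable at a time. We conclude by Lemma \ref{abh}(3).
\end{proof}

\section{The adjoint representation and its kernel}\label{limitsec}

\subsection{A differentiable chart}
The next result follows Pillay's construction of charts \cite{Pi88}; see \cite{AHa} for the field sort in characteristic $0$. To remove inseparability we use Weil's device of adjoining translates of the coordinates.

\begin{prop}\label{chart}
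Let $G$ be a definable group of dimension $n$. There is a definable injection $\chi$ from a neighbourhood of $0$ in $K^n$ to $G$, with $\chi(0)=1$, such that in this chart:
\begin{enumerate}
\item multiplication is defined near $(0,0)$ and equals $u+u'+o(u,u')$;
\item conjugation by each $g\in G$ is defined near $0$ and is differentiable at $0$.
\end{enumerate}
The derivatives in (2) give a definable homomorphism $\Ad:G\to\GL_n(K)$.
\end{prop}
\begin{proof}
Let $G$ be defined over a model $M$, and let $\kappa:G\to K^m$ give the field coordinates. In this proof $x\in G$ is generic over $A$ if $\dim(x/MA)=n$, and $F_A=\acl(MA)\cap K$. For a finite set $\Sigma\subset G^2$ containing $(1,1)$, put $\kappa_\Sigma(x)=(\kappa(gxh))_{(g,h)\in\Sigma}$.

Fix $n$ coordinates $y_0$ of $\kappa$ and a definable $V_0\subset G$ on which $y_0$ is injective with open image. By compactness, for $x\in V_0$ the coordinates of $\kappa(gxh)$ have bounded degree over $F_{gh}(y_0x)$. So for $x\in V_0$ generic over $\Sigma$, the inseparable degree of $F_\Sigma(\kappa_\Sigma x)$ over $F_\Sigma(y_0x)$ is bounded independently of $\Sigma$ and $x$. Choose $\Sigma$ and $x$ maximizing it. Among the coordinates of $\kappa_\Sigma(x)$ choose a separating transcendence basis $y(x)$ over $F_\Sigma$.

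By Lemma \ref{generic}(4) there is $V\subset V_0$ which $\kappa_\Sigma$ maps into the locus of $\kappa_\Sigma(x)$ and which $y$ maps bijectively onto an open set. Enlarge $M$ to define all this. Comparing $\Sigma$ with its union with a translate, maximality gives:
\begin{itemize}
\item[$(*)$] if $x\in V$ is generic over $g,h$, then $y(gxh)$ is separably algebraic over $F_{gh}(yx)$.
\end{itemize}

Identify $V$ with $y(V)$. Call $(g,h)$ \emph{good at} $z\in V$ if $x\mapsto gxh$ sends a neighbourhood of $z$ into $V$ and is differentiable at $z$. By $(*)$ and Lemma \ref{generic}, this holds if $gzh\in V$ and $z$ is generic over $g,h$.

More generally it holds whenever $z$ and $z'=gzh$ are in $V$ and each is generic over $M$. To see this, write $h=h_1h_2$ with $h_1$ generic over $z,z',h$, and take $z''\in V$ generic over all of these. Put $g_1=z''h_1^{-1}z^{-1}$ and $g_2=z'h_2^{-1}z''^{-1}$, so that $g=g_2g_1$. Counting dimensions, $z$ is generic over $g_1,h_1$ and $z''$ is generic over $g_2,h_2$. Now compose the two good maps.

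Fix $z_0\in V$ generic over $M$, translate so that $y(z_0)=0$, and put $\chi(u)=z_0^{-1}y^{-1}(u)$. Conjugation by $g$ becomes $x\mapsto z_0gz_0^{-1}xg^{-1}$, which is good at $z_0$. This proves (2).

Multiplication becomes $(x,x')\mapsto xz_0^{-1}x'$. Take $z_1,z_2,z_3\in V$ independent and generic over $z_0$, and let $c=z_1^{-1}z_3z_2^{-1}$. By $(*)$, the tuple $y(z_1cz_2)$ is separable over $F_c(yz_1)^{\alg}(yz_2)$ and over $F_c(yz_2)^{\alg}(yz_1)$. So it is separable over $F_c(yz_1,yz_2)$. Indeed, if a $p$-th power of a coordinate is separable over this field, then all its partial derivatives vanish, so its $p$-th root is separable too. Hence $(x_1,x_2)\mapsto x_1cx_2$ is differentiable at $(z_1,z_2)$. Compose with the good maps $x_1=z_1z_0^{-1}x$, $x_2=c^{-1}z_0^{-1}x'cz_2$ and $x_3\mapsto z_0z_1^{-1}x_3(cz_2)^{-1}$. We find that multiplication is differentiable at $(0,0)$. As $0$ is neutral, (1) follows.
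\end{proof}

The conclusion is first order, so a chart exists over any model over which $G$ is defined. A \emph{neighbourhood of $1$} will mean a set containing $\chi(B_\varepsilon^n)$ for some $\varepsilon\in\Gamma$.

\subsection{Groups with finite adjoint image}
The following extends the structure theorem for abelian groups in \cite[\S5]{HR}. The use of a subgroup of maximal rank is modelled on that proof.

\begin{prop}\label{limit}
Let $G$ and its chart be defined over a maximally complete model $M$, and suppose $\Ad(G)$ is finite. Then $G$ has an $M$-definable normal subgroup $H$ with $G/H$ internal to $\Gamma$, such that the following hold.
\begin{enumerate}
\item There is an $M$-definable type $\rho$ on some $\Gamma^l$, with coordinates $\mathbb{Q}$-independent over $\Gamma(M)$, such that whenever $M_1\supset M$ is a model and $v(\tau)\models\rho|M_1$, some Abhyankar group $S\leq H$ defined over $M(\tau)^{\alg}$ contains $H(M_1)$.
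\item The group $H$ has an $M$-definable type invariant on both sides.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal{S}$ be the set of connected stably dominated subgroups of $G$.

\emph{Step 1.} Let $A=\acl(A)\supset M$. Let $G_1\leq G$ be an $A$-definable neighbourhood of $1$, let $p$ be an $A$-definable stably dominated type on $G_1$, and put $q=p^{-1}*p$. We claim that $q$ concentrates on some $S\in\mathcal{S}$ which is contained in $G_1$, is a neighbourhood of $1$, and has an $A$-definable generic.

Let $z_\varepsilon$ be the image under $\chi$ of the generic type of $B_\varepsilon^n$. By Proposition \ref{chart}(1), for large $\varepsilon$ the set $\chi(B_\varepsilon^n)$ is contained in $Z=\Stab(z_\varepsilon)$. So $Z$ is an Abhyankar group of dimension $n$, and for large $\varepsilon$ it lies in $G_1$.

The map $\Ad$ is constant on $p$, so $\Ad(a)=1$ for $a\models q|A$. Hence conjugation by $a$ preserves $z_\varepsilon$ for all $\varepsilon$ beyond a threshold in $\Gamma(Aa)=\Gamma(A)$. Fix a large $\varepsilon\in\Gamma(A)$. Then $q$ concentrates on the normalizer $G_2$ of $Z$, and so does a left translate of $p$.

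The group $G_2/Z$ has dimension $0$, so Proposition \ref{indec} applies to it and gives an exponent $d$. Let $e=q^d*z_\varepsilon$. For a stably dominated type $q'$ on $G_2$, the type $q'*z_\varepsilon$ depends only on the image of $q'$ in $G_2/Z$. So $\Stab(e)$ contains $Z$ and the realizations of $q|A$. Thus $e$ concentrates on $\Stab(e)$, and we take $S=\Stab(e)$.

\emph{Step 2.} Suppose $e$ is the generic of $S\in\mathcal{S}$, and a type $e*q*e$ concentrates on a type-definable group. Comparing two values of the first factor, this group contains $S$, and then $q$ concentrates on it as well. Applying Step 1 to a product of two generics, we see that $\mathcal{S}$ is directed.

We claim that each $S\in\mathcal{S}$ is contained in an Abhyankar group. By Step 1 we may enlarge $S$ to be a neighbourhood of $1$, of maximal rank among the members of $\mathcal{S}$ containing it. Let $e$ be its generic and $\theta$ as in Lemma \ref{theta}. By compactness $\theta$ extends to a definable homomorphism from a definable group $G_1\supset S$ onto $\theta(S)$. By Lemma \ref{abh}(2) there is an Abhyankar type $p$ on $G_1$ with $\theta_*p$ generic. Step 1 applied to $p*e$ gives $S_1\in\mathcal{S}$ with $S\leq S_1\leq G_1$, on which $p^{-1}*p$ concentrates. By maximality $\rk S_1=\dim\theta(S_1)$. So $p^{-1}*p$ is the generic of $S_1$ by Lemma \ref{theta}, and it is Abhyankar.

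\emph{Step 3.} Let $H=\bigcup\mathcal{S}$, a normal subgroup. Let $a\in G$, and let $\gamma$ be a finite tuple generating $\Gamma(Ma)$ over $\Gamma(M)$. By (d), $\tp(a/M\gamma)$ extends to a unique $M\gamma$-definable stably dominated type $p$. Take $S$ as in Step 1, with $A=\dcl(M\gamma)$. If $a',a''$ realize $\tp(a/M\gamma)$, then $a'^{-1}a''\in S$, as one sees using a third realization generic over both. By Step 2, $S$ lies in an Abhyankar group.

By compactness we obtain an $M$-definable map $f:G\to\Gamma^r$, with fibres $X_\delta$, and an $M$-definable family $(S_t)$ of Abhyankar groups, such that each $X_\delta^{-1}X_\delta$ is contained in some $S_t$.

The map $f$ is constant on the generic of any $S\in\mathcal{S}$, so $S\subset X_\delta^{-1}X_\delta$ for some $\delta$. Therefore the family $(S_t)$ is cofinal in $\mathcal{S}$, and $H=\bigcup_tS_t$ is $M$-definable. Each $X_\delta$ lies in one coset of $H$, so $G/H$ is $\Gamma$-internal.

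The sets $\{\delta\mid S_t\subset X_\delta^{-1}X_\delta\}$ are non-empty and form a downward directed definable family in $\Gamma^r$. By o-minimality some $M$-definable type concentrates on all of them \cite{AGTW}. If $\delta$ realizes it over $M_1$, then $H(M_1)\subset X_\delta^{-1}X_\delta\subset S_t$, and $t$ can be chosen in any model containing $M\delta$. Replacing $\delta$ by a basis of $\Gamma(M\delta)$ over $\Gamma(M)$ gives (1).

The type of $\tau$ over $M_1$ is $M$-definable, and by (b) so is that of $t$. Hence the type over $M_1$ of a generic point of $S_t$ is $M$-definable. It is invariant under $H(M_1)$ on both sides, and this gives (2).
\end{proof}

\section{The filtration of an Abhyankar group}\label{filtsec}

\subsection{The top layer}
\begin{sit}\label{filtsit}
Let $S$ be an Abhyankar group defined over a model $M'$, and put $\Gamma'=\Gamma(M')$. Write the generic of $S$ as $\pi_*r_P$. Here $\pi:X\to S$ is $M'$-definable and $X\subset\Oval^m$ is the zero set of $P$. A generic point of $X$ means a realization of $r_P$.
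\end{sit}

If $\xi\in X$ is generic over some set, then so is any $\xi'\in X$ with $v(\xi'-\xi)>0$. For $s>0$, let $S^{s}$ be the set of $h\in S$ such that, for $\xi$ generic over $M'hs$, there is $\xi'\in X$ with
\[v(\xi'-\xi)\geq s\quad\text{and}\quad\pi\xi'=h\cdot\pi\xi.\]
These are uniformly definable subgroups. Put $S^{>s}=\bigcup_{s'>s}S^{s'}$ for $s\geq0$, and $S^\infty=1$. For $h\in S^{>0}$ let $\omega(h)=\sup\{s\mid h\in S^s\}$. By Lemma \ref{generic}(2), $\omega(h)=\infty$ only for $h=1$.

\begin{lema}\label{top}
Let $\theta$ be as in Lemma \ref{theta}. Then $S^{>0}\cap\ker\theta$ has finite index in $\ker\theta$.
\end{lema}
\begin{proof}
For $x$ generic in $S$, the set $R_x=\res\pi^{-1}(x)$ is coded in $k(M'x)$. So it has finitely many conjugates over $M'\theta(x)$, say $r$. Given $h_0,\dots,h_r\in\ker\theta$, take $x$ generic over them. Two of the sets $R_{h_ix}$ coincide, say for $i\neq j$. Then a generic point of $X$ above $h_ix$ has the same residue as a point above $h_jx$. So $h_jh_i^{-1}\in S^{>0}$.
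\end{proof}

\subsection{Additive layers}
\begin{lema}\label{holder}
There is an integer $N\geq1$ with the following property. Let $h\in S$ and $s>0$, and let $\xi$ be generic over $M'hs$. Let $\xi',\xi_1\in X\cap(\xi+B_s^m)$, with $\pi\xi'=h\cdot\pi\xi$. Then there is $\xi_1'\in X$ with $\pi\xi_1'=h\cdot\pi\xi_1$ and
\[v\big((\xi_1'-\xi_1)-(\xi'-\xi)\big)\geq s+s/N.\]
\end{lema}
\begin{proof}
Otherwise, by compactness, there are such data and $\gamma\geq0$, with $n\gamma<s$ for all $n$, such that the displayed valuation is at most $s+\gamma$ for every admissible $\xi_1'$. Let $w$ be the coarsening by the convex subgroup generated by $\gamma$. Take a model $M_0\supset M'hs$ over which $\xi$ is generic, and $c\in M_0$ with $v(c)=s$.

The points $\xi$ and $\xi_1$ have the same $w$-residue. On $M_0(\xi)$ the valuation $w$ is given by the least value of the coefficients modulo $P$, and its residue field is generated by $\res_w\xi$. So the isomorphism $M_0(\xi)\to M_0(\xi_1)$ preserves $w$ and induces the identity on $w$-residue fields.

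Pass to a saturated elementary extension of $(K,v,w)$. By quantifier elimination and stable embeddedness \cite[Appendix]{CH}, the isomorphism extends to an automorphism $\sigma$ for $w$ which fixes $K_w$ pointwise. Such a $\sigma$ also preserves $v$. Put $\xi_1'=\sigma\xi'$, so that $\pi\xi_1'=h\cdot\pi\xi_1$. The tuple $u=(\xi'-\xi)/c$ is integral, so $\sigma u\equiv u$ modulo $\Mval_w$. Thus $v(\sigma u-u)>\gamma$, a contradiction.
\end{proof}

\begin{prop}\label{additive}
Let $s>0$ and $s^*=s+s/N$. Let $\xi$ be generic over a model $M_0\supset M's$. For $h\in S^s(M_0)$ put
\[D(h)=\{\xi'-\xi\mid\xi'\in X,\ v(\xi'-\xi)\geq s,\ \pi\xi'=h\cdot\pi\xi\}+B_{s^*}^m.\]
Then $D(1)$ is a subgroup of $K^m$, and $D$ is a homomorphism $S^s(M_0)\to K^m/D(1)$ with kernel $S^{s^*}(M_0)$.
\end{prop}
\begin{proof}
Lemma \ref{holder}, with $\xi_1$ above $h'\cdot\pi\xi$, gives $D(h)+D(h')\subset D(hh')$. Apply it next to $h^{-1}$ at the generic point $\xi'$, with $\xi$ as both of the other points. This gives $-D(h)\subset D(h^{-1})$. So the pairs $(h,u)$ with $u\in D(h)$ form a group. Finally $0\in D(h)$ if and only if $h\in S^{s^*}$.
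\end{proof}

\subsection{Algebraic layers}\label{algsec}
Fix a convex subgroup $\Delta$ of $\Gamma'$. We say that $\varepsilon\in\Gamma'\cup\{\infty\}$ is \emph{beyond} $\Delta$ if $\varepsilon>\Delta$. Let $w$ be the coarsening of $v$ for which $\Mval_w$ is the union of the $B_\varepsilon$ with $\varepsilon$ beyond $\Delta$. It is trivial if $\Delta=\Gamma'$. The group $\Aut(K/M')$ acts on $K_w$. Let $F(a)$ be the set of elements of $K_w$ with finite orbit under $\Aut(K/M'a)$. This is an algebraically closed field. Put $C=F(\emptyset)$.

\begin{lema}\label{fields}
\begin{enumerate}
\item For $c\in\Oval_w$, one has $\res_wc\in F(a)$ if and only if $c+B_\varepsilon\in\acl(M'a)$ for some $\varepsilon$ beyond $\Delta$. If $a$ is in the field sort, $F(a)$ is the $w$-residue field of $M'(a)^{\alg}$.
\item If $x,y$ are independent generics of $S$, then $F(x)$ and $F(y)$ are independent over $C$, and $F(x,y)$ is algebraic over their compositum.
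\end{enumerate}
\end{lema}
\begin{proof}
(1) If the conjugates of $c$ lie in finitely many cosets of $\Mval_w$, then by compactness they lie in finitely many cosets of one $B_\varepsilon$. The converse is clear. A ball algebraic over a model has a point in it.

(2) Let $\xi,\eta\in X$ be independent generics above $x,y$. By (1), $F(\xi)$ is the algebraic closure of $C(\res_w\xi)$, and similarly for $\eta$. These two fields are independent over $C$, and $F(\xi,\eta)$ is algebraic over their compositum.

The Zariski closure of the orbit of $\res_w\xi$ under $\Aut(K/M'x)$ is defined over $F(x)$. So its dimension is the transcendence degree of $F(\xi)$ over $F(x)$. By compactness there is a conjugate $\xi'$ of $\xi$ over $M'x$ such that $F(\xi')$ is independent from $F(\xi)$ over $F(x)$. We may assume that $\eta$ is generic over $\xi\xi'$. Then
\[F(x,y)\subset F(\xi,\eta)\cap F(\xi',\eta)=(F(x)F(\eta))^{\alg}.\]
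Symmetrically $F(x,y)\subset(F(\xi)F(y))^{\alg}$. The intersection of these two fields is $(F(x)F(y))^{\alg}$.
\end{proof}

\begin{prop}\label{algebraic}
There are a connected algebraic group $\bG_1$ over $C$ and an $\Aut(K/M')$-equivariant homomorphism $\phi:S\to\bG_1(K_w)$ with the following property. If $\phi(h)=1$ and $h\in S^{>s}$ for all $s\geq0$ in $\Delta$, then $h\in S^\varepsilon$ for some $\varepsilon$ beyond $\Delta$.
\end{prop}
\begin{proof}
Let $x,y,z$ be independent generics of $S$. By Lemma \ref{fields}(2), the fields attached to $x,y,z,xy,yz,xyz$ form a group configuration. So there are a group $\bG_1$ and generics $a,b$ such that $a$, $b$, $ab$ generate $F(x)$, $F(y)$, $F(xy)$ up to algebraic closure.

For $y'$ generic, let $Y(y')$ be the finite set of $b'$ such that $(y',b')$ is conjugate to $(y,b)$ over $M'$. Define $Z(z')$ in the same way from $(xy,ab)$. By Lemma \ref{fields}(1), each of $a,b,ab$ is determined by an imaginary algebraic over the corresponding element of $S$. So (b) shows that
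\[a'Y(y')=Z(x'y')\]
whenever $(x',a')$ is conjugate to $(x,a)$ and $y'$ is generic over $x'$.

Let $\Theta$ be the group of pairs $(h,g)$ such that $Y(hy')=gY(y')$ for all $y'$ generic over some small set. It contains $(x''^{-1}x',a''^{-1}a')$ for any two conjugates of $(x,a)$. So it projects onto $S$, and its projection to $\bG_1$ is Zariski dense. Its fibre over $1\in S$ is finite and invariant, and is therefore a normal subgroup defined over $C$. After dividing $\bG_1$ by this subgroup, $\Theta$ is the graph of an equivariant homomorphism $\phi$. For $x$ generic, $\phi(x)$ is generic in $\bG_1$ and lies in $F(x)$. By dimension, $F(x)=C(\phi(x))^{\alg}$.

Now let $h$ be as in the statement, and let $\xi$ be generic over $M'h$. By compactness there is $\xi'\in X$ above $x'=h\cdot\pi\xi$ with $v(\xi'-\xi)>\Delta$. Put $g=\phi(x')=\phi(\pi\xi)$. Let $W$ be the smallest algebraic set over $C(g)$ containing $\res_w\xi'$. As $\xi$ and $\xi'$ are conjugate over $M'$, also $\res_w\xi\in W$.

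The set $R=\res_w\pi^{-1}(x')$ is definable in the valued field $(K_w,v)$. Let $c$ consist of $g$ and a code for $R$ in that structure. It is fixed by $\Aut(K/M'x')$, so the elements of $K_w$ algebraic over $c$ lie in $F(x')=C(g)^{\alg}$. By Lemma \ref{generic}(1), applied in $(K_w,v)$, the point $\res_w\xi'$ is interior to $R\cap W$ in $W$.

Consider the infimum of the $\delta\geq0$ such that $R$ contains the ball of radius $\delta$ around this point in $W$. It is fixed by $\Aut(K/M'\xi')$, so it lies in $\Gamma(M'\xi')=\Gamma'$. Being a value of $K_w$, it lies in $\Delta$. Therefore $\res_w\xi\in R$. This means that some point above $x'$ is congruent to $\xi$ modulo $\Mval_w$, that is, $h\in S^\varepsilon$ for some $\varepsilon$ beyond $\Delta$.
\end{proof}

\section{Composition series}\label{mainsec}

\subsection{External homomorphisms}
\begin{sit}\label{descsit}
Let $M$, $H$ and $\rho$ be as in Proposition \ref{limit}. Let $M_1\supset M$ be an $|M|^+$-saturated and strongly $|M|^+$-homogeneous model. Take $\tau$ and $S\supset H(M_1)$ as in that proposition, and put $M'=M(\tau)^{\alg}$. We use the notation of Situation \ref{filtsit}. Let $\xi\in X$ be generic over $M_1(\tau)^{\alg}$, and put
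\[E=M(\tau,\xi)^{\alg},\qquad E_1=M_1(\tau,\xi)^{\alg}.\]
\end{sit}

The type of $E$ over $M_1$ is $M$-definable. So the trace on $M_1$ of an $E$-definable set is given by an $M$-definable set. We write $H^s$ and $H^{>s}$ for the $M$-definable groups given in this way by $H\cap S^s$ and $H\cap S^{>s}$, for $s\in\Gamma'$. Every $\sigma\in\Aut(M_1/M)$ extends to an automorphism of $E_1$ fixing $E$. Below, equivariant refers to these automorphisms.

We have $\Gamma(E)=\Gamma'$ and $\Gamma(E_1)=\Gamma(M_1)+\Gamma'$. Let $\Ginf\subset\Gamma'$ be the group of elements infinitesimal with respect to $\Gamma(M)$. Since $\rho$ is definable, the convex hull of $\Gamma(M)$ in $\Gamma'$ is $\Gfin=\Gamma(M)\oplus\Ginf$. Likewise the convex hull of $\Gamma(M_1)$ in $\Gamma(E_1)$ is $\Gamma(M_1)\oplus\Ginf$; we call its elements finite. After a monomial change of $\tau$ and a rescaling, we may assume that $\tau=(\tau^0,\tau^1)$, where $v(\tau^0)$ is a basis of $\Ginf$ and $v(\tau^1)$ is a basis of $\Gamma'/\Gfin$.

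Let $\Ofin\subset E_1$ be the valuation ring whose units are the elements of finite value. Let $L_1$ be its residue field, valued by $v$ modulo $\Ginf$, and let $L\subset L_1$ be the residue field of $E$. For every model $M\subset M_0\subset M_1$, the residue field of $(EM_0)^{\alg}$ is
\[(LM_0)^{\alg}=M_0(\tau^0,\xi)^{\alg}.\]
In the valuation of $L_1$, the tuple $(\tau^0,\xi)$ is algebraic over a generic point of some $\Oval^d$ over $M_1$. So $L_1$ is an elementary extension of $M_1$, and \emph{the type of $L$ over $M_1$ is $M$-definable and stably dominated}. This is the reason for introducing $L$. We embed the valued field $L_1$ in $K$ over $M_1$; this embedding is unrelated to the inclusion of $E_1$.

\begin{lema}\label{thin}
Let $A$ be an $M$-definable group with an equivariant injection $A(M_1)\to k(E_1)^n$. Then $A\tow1$.
\end{lema}
\begin{proof}
The field $k(E_1)$ is algebraic over $k(M_1)(y)$, where $y$ is a tuple from $k(E)$ algebraically independent over $k(M_1)$. For $a\in A(M_1)$, let $c\in k(M_1)$ list the coefficients of the minimal polynomials of the coordinates of its image over $k(M_1)(y)$. Then $a$ has finite orbit under $\Aut(M_1/Mc)$. By saturation $A\subset\acl(M\cup k)$.
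\end{proof}

\begin{lema}\label{transfer}
Let $h$ be an imaginary of $M_1$ and $c$ an imaginary of $L_1$. If $c\in\acl(LM_0)$ for every model $M_0\subset M_1$ containing $Mh$, then $c\in\acl(Lh)$.
\end{lema}
\begin{proof}
The element $h$ has lifts to the field sort realizing an $Mh$-definable type: take a generic basis of its lattice, and then a generic point of the coset representing its vector. Choose such lifts $h_1,h_2\in M_1$, with $h_2$ generic over $M(h_1)^{\alg}$. By commutation $h_2$ is generic over $L(h_1)^{\alg}$. Thus $c\in\acl(Lh_1)\cap\acl(Lh_2)=\acl(Lh)$.
\end{proof}

\begin{lema}\label{spread}
Let $A$ be an $M$-definable group with an $M$-definable type $e$ invariant on both sides. Let $\bG$ be an algebraic group over $L$, and $N$ an $L$-definable subgroup. Let $N(L_1)\leq N^+\trianglelefteq U^+\leq\bG(L_1)$ be invariant subgroups, not necessarily definable, and let $\phi:A(M_1)\to U^+/N^+$ be an equivariant homomorphism.

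Let $M\subset M_0\subset M_1$ be a model of cardinality $|M|$. Let $x\in M_0$ realize $e|M$, and let $y\in M_1$ realize $e|M_0$. Suppose there are $a\in\bG((LM_0)^{\alg})$ and a representative $b\in U^+$ of $\phi(y)$ such that
\[bN\in\acl(Ly)\quad\text{and}\quad abN\in\acl(L,xy).\]
Then $A\tow A'$ for some $M$-definable $A'\leq A$ with $\phi(A'(M_1))$ finite.
\end{lema}
\begin{proof}
By commutation, $x$ is generic over $L$ and $y$ is generic over $(LM_0)^{\alg}$. Let $p$ and $p'$ be the $L$-definable types of $(y,bN)$ and $(xy,abN)$ given by (b). The group $A\times\bG$ acts on $A\times\bG/N$, and $(x,a)\cdot p=p'$. The same holds for every conjugate of $(x,a)$ over $L$. Each element of $A$ is $x''^{-1}x'$ for two realizations of $e|L$, so $\Stab(p)$ projects onto $A$.

Choose an $L$-definable set $\Psi$ in $p$ whose fibres over $A$ have at most $n$ elements. Let $\Theta\supset\Stab(p)$ be the definable group of those $t\in A\times\bG$ such that $tp$ and $p$ agree on all translates of $\Psi$. Put $A_L=\{h\mid(h,1)\in\Theta\}$. Then $A_L$ is normal in $A$. The quotient $A/A_L$ is isomorphic to the projection of $\Theta$ to $\bG$, modulo $\Theta\cap\bG$. So it is an algebraic subquotient.

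Let $A'$ be the $M$-definable group with $A'(M_1)=A_L\cap A(M_1)$. Take a long finite Morley sequence $(L^i)$ over $M$ in the type of $L$. By (a), $\bigcap_iA_{L^i}\subset A'$. The quotient of $A$ by this intersection embeds in a product of algebraic subquotients. So $A\tow A'$.

Let $h_0,\dots,h_n\in A'(M_1)$. Take $y'\in M_1$ generic over $M$ and the $h_i$, and put $y_i=h_i^{-1}y'$. Choose $\sigma_i\in\Aut(M_1/M)$ with $\sigma_iy=y_i$, extend it as above, and put $b_i=\sigma_ib$. Then $b_i$ represents $\phi(y_i)$, and $(y_i,b_iN)\models p|Lh_i$. Since $(h_i,1)\in\Theta$, we get $(y',b_iN)\in\Psi$. So two of the cosets $b_iN$ coincide, and then two of the $\phi(h_i)$ coincide. Hence $\phi(A'(M_1))$ has at most $n$ elements.
\end{proof}

\subsection{Descent of the layers}
We stay in Situation \ref{descsit}.

\begin{prop}\label{adddesc}
For $s>0$ in $\Gamma'$ we have $H^s\tow H^{s+s/N}$.
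\end{prop}
\begin{proof}
Proposition \ref{additive} gives an $E$-definable map from $H^s$ to a quotient of $K^m$. On $H^s(M_1)$ it is a homomorphism with kernel $H^{s+s/N}(M_1)$. Filtering $K^m$ by coordinates, we are reduced to the following claim.

Let $A$ be an $M$-definable group, $\Phi\leq K$ an $E$-definable subgroup, and $\psi:A\to K/\Phi$ an $E$-definable map which is a homomorphism on $A(M_1)$. Then $A\tow A_\infty$, where $A_\infty$ is the $M$-definable group given by the kernel.

We may assume $\Phi\neq K$. By \cite[\S3.1]{AH}, $\Phi$ is a finite extension of a ball $B$ around $0$, possibly $B=0$. For $a\in A(M_1)$ let $\nu(a)$ be the largest valuation of an element of the coset $\psi(a)$. For $\beta\in\Gamma'$ the condition $\nu\geq\beta$ gives an $M$-definable subgroup. By Lemma \ref{slopes}, the values of $\nu$ other than $\infty$ lie in finitely many cosets of $\Gamma(M_1)$, and these have representatives in $\Gamma'$. We use induction on the number of their classes modulo the finite elements.

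Rescale so that the least class is that of the finite elements. The radius of $B$ is then finite or positive infinite. Let $\varepsilon\in\Gamma(M)$ be its standard part in the first case, and $\varepsilon=\infty$ in the second. Let $N_1$ be the sum of $B_\varepsilon$ and of the image of $\Phi\cap\Ofin$ in $L_1$. It is a finite union of cosets of $B_\varepsilon$ with representatives in $L$, so it is $L$-definable. Reducing $\psi(a)\cap\Ofin$ gives an equivariant homomorphism
\[\phi:(A/A_\infty)(M_1)\to L_1/N_1.\]

If a model $M_0\subset M_1$ contains $M$ and the class of $a$, then it contains a representative of this class. So $\psi(a)\cap\Ofin$ has a point in $(EM_0)^{\alg}$. By Lemma \ref{transfer}, $\phi(a)$ is algebraic over $L$ and the class of $a$.

The group $A/A_\infty$ is abelian, so its adjoint representation is trivial. By Proposition \ref{limit} it has an $M$-definable subgroup with an invariant $M$-definable type and with $\Gamma$-internal quotient. Lemma \ref{spread} applies to this subgroup, with $\bG$ the additive group and $N=N^+=N_1$. The kernel of $\phi$ is given by a condition $\nu\geq\beta$, because the values of $\nu$ lie in finitely many cosets of $\Gamma(M_1)$. Call this subgroup $A_1$. Passing to a subgroup of finite index, we conclude $A\tow A_1$.

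If $\varepsilon=\infty$, then $\nu$ takes no finite value on $A_1$, and induction applies. Otherwise, on $A_1\setminus A_\infty$ the values of $\nu$ lie in $\varepsilon+\Ginf$. So there are finitely many, and they lie in $\Gamma'$. For each such value $\beta$, the quotient of $\{\nu\geq\beta\}$ by $\{\nu>\beta\}$ embeds equivariantly in a quotient of $k(E_1)$ by a finite group. This quotient is $E$-definably isomorphic to $k(E_1)$, so Lemma \ref{thin} finishes the proof.
\end{proof}

\begin{prop}\label{algdesc}
Let $\Delta$ be a convex subgroup with $\Ginf\subset\Delta\subset\Gfin$. Suppose $H\tow H^{>s}$ for all $s\geq0$ in $\Delta$. Then $H\tow H^\varepsilon$ for some $\varepsilon$ beyond $\Delta$.
\end{prop}
\begin{proof}
Let $w$, $\bG_1$ and $\phi$ be as in Section \ref{algsec}. On $E_1$, the valuation ring of $w$ lies between the maximal ideal of $\Ofin$ and $\Ofin$. So $w$ induces a coarsening of the valuation of $L_1$, with the same residue field, which we also call $w$. It is trivial if $\Delta=\Gfin$. Otherwise its maximal ideal is the union of the $B_\varepsilon$ with $\varepsilon\in\Gamma(M)$ beyond $\Delta$.

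By Lemma \ref{lift}, $\bG_1$ maps with finite kernel to the special fibre of a smooth group scheme $\cG$ over the $w$-valuation ring of $L$. Let $\bG$ be its generic fibre, let $U^+$ be the group of $w$-integral points of $\cG$ in $L_1$, and let $N^+$ be the kernel of reduction. By equivariance and Lemma \ref{fields}(1), if $h\in H(M_0)$ for a model $M\subset M_0\subset M_1$, then $\phi(h)$ is rational over the $w$-residue field of $(LM_0)^{\alg}$. So $\phi$ induces an equivariant homomorphism $\phi':H(M_1)\to U^+/N^+$.

We check the hypothesis of Lemma \ref{spread}, for the type given by Proposition \ref{limit}(2). Take $M_0$, $x$, $y$ as there. By Hensel's lemma choose a representative $a$ of $\phi'(x)$ over $(LM_0)^{\alg}$, and a representative $b$ of $\phi'(y)$.

Let $c\in E_1$ lift a coordinate of $b$ in an affine chart of $\cG$. Its $w$-residue has finite orbit under $\Aut(K/Ey)$. As in Lemma \ref{fields}(1), the ball $c+B_{\varepsilon_0}$ is algebraic over $Ey$ for some $\varepsilon_0$ beyond $\Delta$. Hence it has a point in $(EM_2)^{\alg}$ for every model $M_2\subset M_1$ containing $My$. The same holds for $ab$ and $xy$. By Lemma \ref{transfer} there is $\varepsilon\in\Gamma(M)\cup\{\infty\}$ beyond $\Delta$ such that the polydiscs of radius $\varepsilon$ around $b$ and $ab$ are algebraic over $Ly$ and over $(L,xy)$ respectively.

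If $\varepsilon=\infty$, take $N=1$. Otherwise choose \'etale coordinates $z$ along the identity section of $\cG$. Let $N$ consist of the points whose affine coordinates are congruent to those of the identity modulo $B_{\varepsilon/4}$, and which satisfy $v(z)\geq\varepsilon/2$. This set is $L$-definable. It is a group, because on it $z$ is additive modulo $B_\varepsilon\Oval_w\subset B_{\varepsilon/2}$. It contains the kernel of reduction modulo $B_\varepsilon\Oval_w$, and $N(L_1)\leq N^+$. So $bN$ and $abN$ are determined by the two polydiscs, as required.

Lemma \ref{spread} now gives $H\tow A'$ with $\phi(A'(M_1))$ finite, say of size $n$. Consider $n+1$ elements of $A'(M_1)$ which lie in $H^{>s}$ for all $s\geq0$ in $\Delta$. By Proposition \ref{algebraic}, two of them are congruent modulo $H^{\varepsilon}$ for some $\varepsilon$ beyond $\Delta$. By saturation of $M_1$, there are $s\geq0$ in $\Delta$ and $\varepsilon$ beyond $\Delta$ such that $A'\cap H^\varepsilon$ has finite index in $A'\cap H^{>s}$. Therefore $H\tow A'\cap H^{>s}\tow H^\varepsilon$.
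\end{proof}

\subsection{Proof of the Main Theorem}
\begin{prop}\label{Htower}
In Situation \ref{descsit} we have $H\tow1$.
\end{prop}
\begin{proof}
Let $I$ be the set of $s\geq0$ in $\Gamma'$ with $H\tow H^{>s}$. It is an initial segment. The homomorphism $\theta$ of Lemma \ref{top} is $M'$-definable, so Lemma \ref{thin} applies to the quotient of $H$ by the trace of $\ker\theta$. With Lemma \ref{top} this gives $0\in I$. By Proposition \ref{adddesc}, $I$ is closed under multiplication by $1+1/(2N)$. So $I$ is the non-negative part of a convex subgroup $\Delta$ of $\Gamma'$.

We claim that $H\tow H^\varepsilon$ for some $\varepsilon$ beyond $\Delta$. If $\Ginf\subset\Delta\subset\Gfin$, this is Proposition \ref{algdesc}.

In the other cases we use that, by Lemma \ref{slopes}, the values of $\omega$ on $H^{>0}(M_1)\setminus1$ lie in finitely many cosets $\alpha+\Gamma(M_1)$, with $\alpha\in\Gamma'$. If $\Delta\subsetneq\Ginf$, note that only finitely many of the values are infinitesimal. If $\Delta\supsetneq\Gfin$, note that each coset is either bounded above by an element of $\Delta$ or bounded below by an element beyond $\Delta$. In both cases there are $s\in I$ and $\varepsilon$ beyond $\Delta$ such that none of the values lies in $(s,\varepsilon]$. Then $H^{>s}\subset H^\varepsilon$, and the claim follows.

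If $\varepsilon\neq\infty$, then $\varepsilon/2\in I$, which is impossible. So $H\tow H^\infty=1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We show $G\tow1$ by induction on $\dim G$. Choose a chart as in Proposition \ref{chart}, defined over a maximally complete model. The group $\Ad(G)$ is a definable subgroup of $\GL_n(K)$, so $G\tow\ker\Ad$. If $\Ad(G)$ is infinite, then $\ker\Ad$ has smaller dimension than $G$, and induction applies. If $\Ad(G)$ is finite, then $G\tow H$ by Proposition \ref{limit}, and $H\tow1$ by Proposition \ref{Htower}.
\end{proof}

By compactness, when $G$ varies in a definable family the length of the series is bounded, and its terms, the algebraic groups and the isomorphisms can be taken from finitely many definable families.

\end{document}
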